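\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathsf K}
\newcommand{\n}{\mathsf n}
\newcommand{\la}{\lambda}
\newcommand{\sq}{\square}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Habiro's twist element and double twist knots\\ for minuscule and cominuscule colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

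\begin{document}
\maketitle

\begin{abstract}
We extend the formulas of Habiro and Masbaum for the twist element $\omega^p$ and for twist knots from $\fsl_2$ to every multiple of every minuscule or cominuscule weight of a simple Lie algebra. The main step identifies the relevant quantum $6j$-symbols with values of Koornwinder polynomials. We obtain one closed formula for all double twist knots in these colors. In type $A$ it is the recent formula of Fang and Zhou for rectangular colors. It also covers the one-row colored Kauffman polynomial, multiples of spinor weights, and infinite families of colors for $\fsp_{2n}$, $E_6$ and $E_7$.
\end{abstract}

\section*{Introduction}

Habiro's theory of quantum $\fsl_2$ invariants \cite{H} uses an element $\omega$ which puts a full twist on any even number of strands that it encircles. In \cite{M}, Masbaum gave a skein-theoretic proof of the expansion of $\omega^p$ in Habiro's basis. He deduced that the normalized invariant of the twist knot $K_p$, colored by the module of dimension $r+1$, is
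\begin{equation}\label{old}
\sum_{j=0}^r q^j\,(q^{-r};q)_j\,(q^{r+2};q)_j\;c_{j,p},
\end{equation}
where the Laurent polynomials $c_{j,p}$ are, up to monomials, the coefficients of $\omega^p$.

This has since been extended within type $A$. For symmetric powers of the vector representation of $\fsl_n$, see Kawagoe \cite{Ka} and Chen, Liu and Zhu \cite{CLZ}. Beliakova and Gorsky \cite{BG} constructed $\omega^{\pm1}$ for $\mathfrak{gl}_n$ from interpolation polynomials. For rectangular Young diagrams, a formula for double twist knots was conjectured by Kameyama, Nawata, Tao and Zhang \cite{KNTZ} and proved in 2026 by Fang and Zhou \cite{FZ}. This is the strongest earlier result that we know. Its proof reduces a rectangle to a single row by an exterior power construction special to type $A$. For $\fso_n$, Wang, Yang, Zhang and Nawata \cite{WYZN} have made conjectures on one-row colors.

Our aim is to treat all Lie types together. Let $\varpi$ be a minuscule or cominuscule weight of a simple Lie algebra $\fg$, and let $V$ have highest weight $r\varpi$. We attach to $(\fg,\varpi)$ an integer $k$ and signed powers $t,s,u$ of $q$. Our main result, Theorem~\ref{main}, says that the normalized invariant of the double twist knot $K_{p,p'}$ colored by $V$ is
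\[
\sum_{\la\subset(r^k)}q^{|\la|}t^{2\n(\la)}\,
\frac{(q^{-r})_\la\,(uq^{r})_\la\,(t^k)_\la\,(s^2t^{k-1})_\la}{h_\la\,h'_\la}\;c_{\la,p}\,c_{\la,p'} .
\]
The sum is over partitions, and the $c_{\la,p}$ are explicit Laurent polynomials which are again the coefficients of $\omega^p$. Formula (\ref{old}) is the case $\fg=\fsl_2$, $p'=1$, and the double twist formula of \cite{FZ} is the case $\fg=\fsl_n$, where $t=q$. Neither is used in the proof. To our knowledge, no such formula valid for all $r$ had been proved for any other simple Lie algebra.

Section~1 states the formula for $\omega^p$, and Section~2 proves it using Macdonald operators. To apply it to knots we need an analogue of the orthogonality property of Habiro's basis, which Masbaum attributes to Le. This is the hard part. In Section~3 we compare a filtration coming from graphical calculus with the filtration by polynomial degree, by means of the $R$-matrix of a quantum affine algebra. In Section~4 we show that this comparison forces the $6j$-symbols to be Koornwinder polynomials. Section~5 contains the formula for double twist knots, and a multiple sum for all two-bridge knots.

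The weights $\varpi$ considered here are exactly the fundamental weights for which $V\otimes V^*$ is multiplicity free for every $r$ (see \cite{Li}). We make no claim about colors with multiplicities, such as non-rectangular diagrams in type $A$.

\section{The formula for $\omega^p$}

We work over $\mathbb C((\hbar))$ and put
\[
q=e^\hbar,\qquad \{m\}=q^{m/2}-q^{-m/2},\qquad [x,y]=x+x^{-1}-y-y^{-1}.
\]
Up to diagram automorphisms, the pairs $(\fg,\varpi)$ are those of the following table, in Bourbaki's notation. The weight is cominuscule in rows 1--6, and minuscule but not cominuscule in rows 7--8.
\[
\begin{array}{c|l|c|c|c|c|l}
&\fg&\varpi&k&t&b&\gamma_1,\dots,\gamma_k\\ \hline
1&\fsl_n\ (n\ge 2k)&\varpi_k&k&q&n-2k&\epsilon_i-\epsilon_{n+1-i}\\
2&\fso_n\ (n\ge5)&\varpi_1&2&q^{(n-4)/2}&0&\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2\\
3&\fsp_{2n}\ (n\ge2)&\varpi_n&n&q^{1/2}&0&2\epsilon_i\\
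4&\fso_{2n}\ (n\ge4)&\varpi_n&\lfloor n/2\rfloor&q^2&2n-4k&\epsilon_{2i-1}+\epsilon_{2i}\\
5&E_6&\varpi_1&2&q^3&4&\varpi_2,\ \varpi_1+\varpi_6-\varpi_2\\
6&E_7&\varpi_7&3&q^4&0&\varpi_1,\ \varpi_6-\varpi_1,\ 2\varpi_7-\varpi_6\\ \hline
7&\fso_{2n+1}\ (n\ge2)&\varpi_n&n&-q&0&\epsilon_i\\
8&\fsp_{2n}\ (n\ge3)&\varpi_1&2&-q^{n-1}&0&\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2
\end{array}
\]
Write $t=\pm q^\tau$, and put
\[
s=q^{(1+b)/2},\qquad u^{1/2}=q^{1/2}st^{k-1}.
\]
The $\gamma_i$ are orthogonal roots of equal length. We normalize the invariant form by $(\gamma_i,\gamma_i)=2$. Then $(\varpi,\gamma_i)=1$ and $(\rho,\gamma_i)=1+b+2\tau(k-i)$.

Let $U$ be the quantum group of $\fg$, with $K_i$ acting in weight $\xi$ by $q^{(\alpha_i,\xi)/2}$, and with
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The twist acts on the simple module $V_\xi$ by $q^{(\xi,\xi+2\rho)/2}$, and the quantum dimension of $V_\xi$ is $\prod_{\alpha>0}\{(\xi+\rho,\alpha)\}/\{(\rho,\alpha)\}$. The modules, braidings, dualities and isotypic projections are defined over $\mathbb C[[\hbar]]$, and reduce to the classical ones at $\hbar=0$.

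Fix $r\ge1$, put $V=V_{r\varpi}$, and let $\Lambda$ be the set of partitions with at most $k$ parts, each at most $r$. The decomposition
\begin{equation}\label{dec}
V\otimes V^*\cong\bigoplus_{\mu\in\Lambda}V_{\hat\mu},\qquad \hat\mu=\sum_i\mu_i\gamma_i,
\end{equation}
is known \cite{Li}. Each $V_{\hat\mu}$ is self-dual. We write $d_\mu$ for its quantum dimension and $d_V$ for that of $V$. We identify $\End_U(V\otimes V^*)$ with the algebra $\A$ of functions on $\Lambda$.

For a box $\sq=(i,j)$ in row $i$ of $\la$, with arm length $a$ and leg length $l$, put
\[
\chi_\sq=q^{j-1}t^{1-i},\qquad y_\sq=u^{1/2}\chi_\sq .
\]
Let $\la'$ be the conjugate partition, let $\n(\la)=\sum(i-1)\la_i$, and put
\[
(z)_\la=\prod_{\sq\in\la}(1-z\chi_\sq),\qquad
h_\la=\prod_{\sq\in\la}(1-q^at^{l+1}),\qquad
h'_\la=\prod_{\sq\in\la}(1-q^{a+1}t^l).
\]
We define $\omega\in\A$ to be the full twist of $V\otimes V^*$. Thus
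\begin{equation}\label{twist}
\omega(\mu)=\prod_iq^{\mu_i^2+\mu_i(\rho,\gamma_i)}=\prod_{\sq\in\mu}u\chi_\sq^2=\prod_{\sq\in\mu}y_\sq^2 .
\end{equation}

To $\mu$ we attach the point $x(\mu)$ with coordinates $x_i=st^{k-i}q^{\mu_i}=\pm q^{\ell_i}$. Note that $\ell_1>\dots>\ell_k>0$. A symmetric polynomial in the variables $x_i+x_i^{-1}$ then defines an element of $\A$. Let $\PP_m\subset\A$ be the space given by polynomials of degree at most $m$. Put
\[
w_j(\mu)=\sum_{\sq\in\mu}(y_\sq^j-y_\sq^{-j}),\qquad\text{so that}\qquad
\{j\}\,w_j=\sum_i(x_i^j+x_i^{-j})+\text{constant}.
\]
Hence $\PP_m$ is spanned by the products $w_{j_1}w_{j_2}\cdots$ with $j_1+j_2+\dots\le m$. Moreover, \emph{$w_1$ takes distinct values at distinct partitions}, since its value determines the exponents $\ell_i$.

The role of Habiro's basis is played by Okounkov's interpolation polynomials \cite{O} (see also \cite[Sections 5--6]{K2}):
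\[
R_\la=\sum_{\mathsf t}\psi_{\mathsf t}(q,t)\prod_{\sq\in\la}\big[x_{\mathsf t(\sq)},\,st^{k-\mathsf t(\sq)}\chi_\sq\big].
\]
The sum is over reverse tableaux of shape $\la$ with entries at most $k$, and $\psi_{\mathsf t}$ is the weight in the tableau formula for the Macdonald polynomial $P_\la$. The polynomial $R_\la$ is symmetric of degree $|\la|$, its top degree part is $P_\la$, and $R_\la(\mu)=0$ unless $\la\subset\mu$. The denominators here, and throughout the theory of Macdonald polynomials used below, are products of monomials and of factors $1-q^it^j$ with $i,j\ge0$ not both zero. They do not vanish for our values of $t$.

\begin{lem}\label{basis}
The $R_\la$ with $\la\in\Lambda$ form a basis of $\A$, and those with $|\la|\le m$ form a basis of $\PP_m$. An element of $\PP_m$ which vanishes at all $\mu\in\Lambda$ with $|\mu|\le m$ is zero.
\end{lem}

\begin{proof}
As $w_1$ separates points, every element of $\A$ is polynomial. The $R_\la$ with $\la\notin\Lambda$ vanish on $\Lambda$, so the others span $\A$. Thus the triangular matrix $(R_\la(\mu))_{\la,\mu\in\Lambda}$ has nonzero diagonal entries, and the assertions follow.
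\end{proof}

We rescale this basis by setting
\[
R'_\la=\frac{(-qst^{k-1})^{|\la|}\,q^{\n(\la')}}{h'_\la}\,R_\la .
\]
Finally, consider the modified Macdonald functions in an alphabet $Z$. In plethystic notation they are
\[
H_\la=t^{-\n(\la)}h_\la\,P_\la[Z/(1-t)],
\]
which is the function $\tilde H_\la(Z;q,t^{-1})$ of \cite{GHT}. The $(q,t)$-binomial coefficients of Lassalle and Okounkov are given by
\[
H_\la[Z+1]=\sum_{\mu\subset\la}\qb\la\mu H_\mu[Z].
\]

\begin{thm}\label{omega}
For every $p\in\mathbb Z$ one has $\omega^p=\sum_{\la\in\Lambda}c_{\la,p}R'_\la$, where $c_{\la,0}=\delta_{\la,\emptyset}$ and, for $p\ge1$,
\begin{equation}\label{chain}
c_{\la,p}=\sum_{\la=\la^0\supset\la^1\supset\dots\supset\la^{p-1}}\ \prod_{i=1}^{p-1}\omega(\la^i)\qb{\la^{i-1}}{\la^i},
\qquad
c_{\la,-p}=\overline{c_{\la,p}}\prod_{\sq\in\la}(-u\chi_\sq)^{-1}.
\end{equation}
Here the bar inverts $q$, $t$ and $u$. With $q,t,u$ regarded as independent variables, $c_{\la,p}$ lies in $\mathbb Z[q^{\pm1},t^{\pm1},u^{\pm1}]$.
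\end{thm}

\begin{rem}
For $\fsl_2$ we have $k=1$ and $u=q^2$. The coefficient $c'_{j,p}$ of \cite{M} is then $(-1)^jq^{j(j+3)/4}c_{(j),p}$, and (\ref{chain}) is the final formula of \cite[Section~4]{M}.

For independent $q$ and $t$, the chain sum in (\ref{chain}) was introduced in \cite[Section~3]{KNTZ}, in a conjecture on HOMFLY-PT homology which extends one of Kononov and Morozov \cite{KM}. Its Laurent polynomiality is stated there without proof. As an identity of special functions, the passage from $p$ to $p+1$ is a form of the Bailey lemma of type $BC$ (compare \cite{R,Co}). We give a direct proof.
\end{rem}

\section{A proof using Macdonald operators}

Let $q,t,u$ be independent for the moment. We use the following operators on symmetric functions: the translation $Tf=f[Z+1]$, the derivative $\partial$ with respect to the first power sum $\mathsf p_1$, and the diagonal operators
\[
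BH_\la=\sum_{\sq\in\la}\chi_\sq\,H_\la,\qquad
B^*H_\la=\sum_{\sq\in\la}\chi_\sq^{-1}\,H_\la,\qquad
\Theta H_\la=\omega(\la)H_\la .
\]
The part of $T$ of degree $-1$ is $\partial$. Therefore the commutators $L_+=\partial B-B\partial$ and $L_-=\partial B^*-B^*\partial$ are given by
\[
L_\pm H_\la=\sum_{\mu=\la-\sq}\chi_\sq^{\pm1}\qb\la\mu H_\mu .
\]

\begin{lem}\label{comm}
The operator $\E=uB-B^*+L_-$ commutes with $\Theta T$.
\end{lem}

\begin{proof}
Put $\mathsf m=(1-q)(1-t^{-1})$, $\Omega=\exp\sum_j\mathsf p_j/j$, and
\[
\mathsf Df=f[Z+\mathsf m/z]\,\Omega[-zZ],\qquad
\mathsf D^*f=f[Z-\overline{\mathsf m}/z]\,\Omega[zZ].
\]
By \cite[Theorem~1.2]{GHT}, the constant terms in $z$ of these operators are $1-\mathsf mB$ and $1-\overline{\mathsf m}B^*$. From the definitions,
\[
T\mathsf DT^{-1}=(1-z)\mathsf D=\mathsf D+(\partial\mathsf D-\mathsf D\partial),\qquad
T^{-1}\mathsf D^*T=(1-z)\mathsf D^*=\mathsf D^*-(\partial\mathsf D^*-\mathsf D^*\partial).
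\]
Taking constant terms gives $TBT^{-1}=B+L_+$ and $T^{-1}B^*T=B^*-L_-$. Hence $T\E T^{-1}=uB-B^*+uL_+$. By (\ref{twist}), $\Theta(uL_+)\Theta^{-1}=L_-$, and the lemma follows.
\end{proof}

Now give $t$ and $u$ their values from Section~1. To an operator of the form $\mathcal OH_\la=\sum_{\mu\subset\la}\mathcal O_{\la\mu}H_\mu$ we associate the operator $\mathcal O^\vee$ on $\A$ given by $\mathcal O^\vee R'_\mu=\sum_{\la\in\Lambda}\mathcal O_{\la\mu}R'_\la$. This assignment reverses products.

\begin{lem}\label{pieri}
The operator $\E^\vee$ is multiplication by $u^{1/2}w_1$.
\end{lem}

\begin{proof}
Write the Pieri rule as $\mathsf p_1P_\mu=\sum_{\la=\mu+\sq}\psi'_{\la/\mu}P_\la$. Then
\[
\{1\}\,(w_1-w_1(\mu))R_\mu=\sum_{\la=\mu+\sq}\psi'_{\la/\mu}R_\la ,
\]
because the difference of the two sides lies in $\PP_{|\mu|}$ and vanishes at all partitions of size at most $|\mu|$. For Macdonald's scalar product, the adjoint of multiplication by $\mathsf p_1$ is $\frac{1-q}{1-t}\partial$, and the basis dual to $P_\la$ is $h_\la P_\la/h'_\la$ \cite[Ch.~VI]{Mac}. So for $\la=\mu+\sq$ with $\sq$ in row $i$,
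\[
\qb\la\mu=\frac{t^{1-i}}{1-q}\,\frac{h'_\la}{h'_\mu}\,\psi'_{\la/\mu}.
\]
Substituting, we find
\[
u^{1/2}(w_1-w_1(\mu))R'_\mu=\sum_{\la=\mu+\sq}\chi_\sq^{-1}\qb\la\mu R'_\la=L_-^\vee R'_\mu .
\]
It remains to note that $u^{1/2}w_1(\mu)=\sum_{\sq\in\mu}(u\chi_\sq-\chi_\sq^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omega}]
By the two lemmas, $(\Theta T)^\vee$ commutes with multiplication by $w_1$. Since $w_1$ separates points, $(\Theta T)^\vee$ is multiplication by some function $g$. In the basis $R'_\la$, multiplication by $g$ is triangular with diagonal entries $g(\la)$. Hence $g=\omega$. Applying the $p$-th power to $R'_\emptyset=1$, we see that the coefficient of $R'_\la$ in $\omega^p$ is
\begin{equation}\label{ct}
c_{\la,p}=\text{the constant term of }(\Theta T)^pH_\la .
\end{equation}

We study (\ref{ct}) for independent $q,t,u$. As $\qb\la\emptyset=H_\la[1]=1$, it gives the first formula in (\ref{chain}). The involution $f\mapsto\overline f[-Z]$ sends $H_\la$ to $H_\la\prod_{\sq\in\la}(-\chi_\sq)^{-1}$, because $\overline{P_\la}=P_\la$. It conjugates $\Theta T$ to $\Theta^{-1}T^{-1}=\Theta^{-1}(\Theta T)^{-1}\Theta$. This gives the second formula.

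Finally, $\Theta=u^{\deg}\nabla^2$, where $\nabla H_\la=\prod_{\sq\in\la}\chi_\sq\,H_\la$. Consider the $\mathbb Z[q^{\pm1},t^{\pm1},u^{\pm1}]$-span of the Schur functions. It contains the $H_\la$ (see \cite{GHT}), it is stable under $T$, and it is stable under $\nabla$ by the main theorem of \cite{BGHT}. So $c_{\la,p}$ is a Laurent polynomial with integer coefficients for $p\ge0$, and then for all $p$ by (\ref{chain}).
\end{proof}

\section{Graphical calculus and the degree filtration}

Draw an endomorphism of $V\otimes V^*$ as a coupon with four legs. A quarter turn makes it an endomorphism of $V^*\otimes V$, which is again a function on $\Lambda$. This defines a linear map $S:\A\to\A$.

The diagram automorphism $\sigma=-w_0$, where $w_0$ is the longest element of the Weyl group, preserves the ribbon structure. It exchanges $V$ and $V^*$ and fixes each $V_{\hat\mu}$. So the quarter turn starting from $V^*\otimes V$ is the same map $S$. A half turn is transposition, which acts trivially on $\A$ because the $V_{\hat\mu}$ are self-dual. Thus $S^2=1$. Let $\tr f=\sum_\mu d_\mu f(\mu)$ be the closure of $f$. An isotopy on the sphere gives
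\[
\tr(f\cdot Sg)=\tr(Sf\cdot g).
\]

Let $\delta_\nu\in\A$ be the projection onto $V_{\hat\nu}$, and define the normalized $6j$-symbols by
\[
\phi_\nu=\frac{d_V}{d_\nu}\,S\delta_\nu,\qquad\text{that is,}\qquad
\phi_\nu(\mu)=\frac{d_V}{d_\mu d_\nu}\tr(\delta_\mu\cdot S\delta_\nu).
\]
Since $\delta_\emptyset$ is a cup and a cap divided by $d_V$, we have
\begin{equation}\label{sym}
\phi_\emptyset=1,\qquad \phi_\nu(\mu)=\phi_\mu(\nu),\qquad \tr(\phi_\mu\phi_\nu)=\delta_{\mu,\nu}\,d_V^2/d_\nu .
\end{equation}

The diagram of $\phi_\nu$ consists of two vertical strands joined by a rung colored $V_{\hat\nu}$. A product $\phi_\mu\phi_\nu$ has two rungs, so $S(\phi_\mu\phi_\nu)$ factors through $V_{\hat\mu}\otimes V_{\hat\nu}$. Hence $\phi_\la$ can occur in $\phi_\mu\phi_\nu$ only if $V_{\hat\la}\subset V_{\hat\mu}\otimes V_{\hat\nu}$. Put
\[
\F_m=\operatorname{span}\{\phi_\nu:|\nu|\le m\}.
\]
As $(\hat\la,\varpi)=|\la|$, we obtain $\F_m\F_{m'}\subset\F_{m+m'}$.

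Call two partitions \emph{adjacent} if they differ by one box. If $V_{\hat\la}\subset V_{\gamma_1}\otimes V_{\hat\mu}$, then $\hat\la-\hat\mu$ is a weight of $V_{\gamma_1}$, and so has squared length at most $2$. Therefore
\begin{equation}\label{adj}
V_{\hat\la}\subset V_{\gamma_1}\otimes V_{\hat\mu}\quad\Longrightarrow\quad\la\text{ and }\mu\text{ are equal or adjacent}.
\end{equation}

The rest of this section proves the following statement.

\begin{prop}\label{filt}
For all $m$ one has $\F_m=\PP_m$.
\end{prop}

Let $\hat U\supset U$ be the quantum affine algebra with additional simple root $\alpha_0=\delta-\gamma_1$. It is untwisted in rows 1--6, of type $D^{(2)}_{n+1}$ in row~7, and of type $A^{(2)}_{2n-1}$ in row~8. We use the following known fact: \emph{the action of $U$ on $V$ extends to $\hat U$}, with $K_0$ acting in weight $\xi$ by $q^{-(\gamma_1,\xi)/2}$. Indeed, for these nodes the Kirillov--Reshetikhin module of highest weight $r\varpi$ is irreducible over $U$. See \cite{Ch} for the untwisted types and \cite{He} for the twisted ones.

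Extend $\sigma$ to $\hat U$ by fixing the node $0$, and let $V^\sigma$ be the pull-back of $V$. Then $V^\sigma\cong V^*$ over $U$. We write (\ref{dec}) as $M=V\otimes V^\sigma=\bigoplus M_\mu$.

Let $\sum_\beta\Psi_\beta$, with $\Psi_\beta\in\hat U^-_{-\beta}\otimes\hat U^+_\beta$, be the inverse of Lusztig's quasi-$R$-matrix of $\hat U$ \cite[4.1.2--4.1.3]{Lu}. Let $\beta_0$ be the coefficient of $\alpha_0$ in $\beta$. Put
\[
C(z)=\operatorname{flip}\circ\,q^{(\mathrm{wt},\mathrm{wt})/2}\circ\sum_\beta z^{\beta_0}\Psi_\beta\ :\ V\otimes V^\sigma\longrightarrow (V^\sigma\otimes V)[[z]].
\]
Only finitely many $\beta$ contribute to each power of $z$, and $C=C(0)$ is the braiding of $U$. We regard these maps as operators on the underlying vector space $V\otimes V$. The intertwining property of the quasi-$R$-matrix says that $C(z)$ is a map of $U$-modules and that
\begin{equation}\label{jimbo}
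C(z)\,(X+zY)=(zX+Y)\,C(z),\qquad X=E_0\otimes1,\quad Y=K_0\otimes E_0 .
\end{equation}
The same $X$ and $Y$ appear on both sides because $\sigma$ fixes $E_0$ and $K_0$. Define
\[
G(z)=C^{-1}C(z)=1+G_1z+G_2z^2+\cdots\in\A[[z]].
\]

\begin{lem}\label{deg}
One has $G_j\in\F_j$.
\end{lem}

\begin{proof}
By construction, $G_j$ is a finite sum of operators $a\otimes a'$, where $a$ is a word in the $F_i$ containing $F_0$ exactly $j$ times. The weight of $a\in\End(V)$ is therefore $j\gamma_1$ minus a sum of positive roots of $\fg$. The quarter turn makes the two left legs into the output. So every weight of the image of $SG_j$ is the weight of one of the $a$. If $(SG_j)(\nu)\ne0$, then $\hat\nu$ is such a weight, and pairing with $\varpi$ gives $|\nu|\le j$. Now use $G_j=\sum_\nu(SG_j)(\nu)\,S\delta_\nu$.
\end{proof}

We compute the eigenvalues $G(z;\mu)$ by the tensor product graph method of Jimbo \cite{J} and Zhang, Gould and Bracken \cite{ZGB}. Formulas of this shape are familiar, but we need control of the signs also when $V$ is not self-dual, so we include the proof.

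\begin{lem}\label{eig}
There is a sign $\eta=\pm1$ such that, for all $\mu\in\Lambda$,
\[
G(z;\mu)=G(z;\emptyset)\prod_{\sq\in\mu}\frac{1+\eta z/y_\sq}{1+\eta zy_\sq}.
\]
\end{lem}

\begin{proof}
Let $X_{\la\mu}:M_\mu\to M_\la$ be the blocks of $X$. Join $\la\ne\mu$ by an edge if $X_{\la\mu}$ or $X_{\mu\la}$ is nonzero.

\emph{Step 1: edges join adjacent partitions, and the graph is connected.}
Let $U$ act on $\End(V)\cong V\otimes V^*$ by the adjoint action. The operator $E_0$ is nonzero on $V$, since $K_0^2\ne1$. It has weight $-\gamma_1$ and commutes with the $F_i$ for $i\neq0$. So it is a lowest weight vector of the summand $W\cong V_{\gamma_1}$ of $\End(V)$. The map $\End(V)\otimes M\to M$, $a\otimes m\mapsto(a\otimes1)m$, is $U$-linear. The first claim now follows from (\ref{adj}).

Next, $W$ generates the algebra $\End(V)$. It is enough to check this at $\hbar=0$. There the trace form is nondegenerate on $W$, because $W$ is self-dual and has multiplicity one. Hence there are $a,a'\in W$ and $\xi\in\fg$ with
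\[
\operatorname{Tr}\big(\xi(aa'-a'a)\big)=\operatorname{Tr}\big((\xi a-a\xi)a'\big)\ne0 .
\]
So the $\fg$-stable subalgebra generated by $W$ is not orthogonal to $\fg\subset\End(V)$. By multiplicity one it contains $\fg$, and by Burnside's theorem it is $\End(V)$.

Let $M'$ be the sum of the $M_\mu$ over the connected component of $\emptyset$. The $a\in\End(V)$ with $(a\otimes1)M'\subset M'$ form a $U$-stable subalgebra containing $E_0$, which must be all of $\End(V)$. But the invariant vector generates $V\otimes V^*$ under $\End(V)\otimes1$. Hence $M'=M$.

\emph{Step 2: the ratio along an edge.}
Since $\sigma$ fixes $\hat\mu$, the subspace $M_\mu$ is also the $V_{\hat\mu}$-component of $V^\sigma\otimes V$. So $C$ preserves $M_\mu$. Since $\sigma\otimes\sigma$ fixes the $R$-matrix, the braiding $V^\sigma\otimes V\to V\otimes V^\sigma$ is the same linear map $C$. Thus $C^2$ is a scalar multiple of $\omega$. Conjugation by $C$ therefore defines an operator $\Phi$ on the space of linear maps $M_\mu\to M_\la$, and $\Phi^2=\omega(\la)/\omega(\mu)$.

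At $z=0$, (\ref{jimbo}) gives $Y=CXC^{-1}$. So (\ref{jimbo}) becomes
\[
G(z;\la)\,(1+z\Phi)X_{\la\mu}=G(z;\mu)\,(1+z\Phi^{-1})X_{\la\mu}.
\]
The coefficient of $z$ reads
\[
\big(G_1(\la)-G_1(\mu)\big)X_{\la\mu}=\big(\omega(\mu)/\omega(\la)-1\big)\,\Phi X_{\la\mu}.
\]
Suppose $\la=\mu+\sq$ and $X_{\la\mu}\neq0$. As $y_\sq^2\ne1$, the block $X_{\la\mu}$ is an eigenvector of $\Phi$, and its eigenvalue is $\eta y_\sq$ for a sign $\eta$. Likewise, a nonzero block $X_{\mu\la}$ has an eigenvalue of the form $\eta/y_\sq$. In either case
\begin{equation}\label{edge}
\frac{G(z;\la)}{G(z;\mu)}=\frac{1+\eta z/y_\sq}{1+\eta zy_\sq}.
\end{equation}
By Step~1, it remains to show that $\eta$ is the same for all edges.

\emph{Step 3: the sign in rows 1--6.}
Here $V_{\gamma_1}$ is the adjoint module. So at $\hbar=0$, the function $\phi_{(1)}$ is a nonzero multiple of the split Casimir operator on $V\otimes V^*$, whose eigenvalues are $\frac12(\hat\mu,\hat\mu+2\rho)$ plus a constant. Thus, if $y_\sq=q^m$, the increment of $\phi_{(1)}$ along the edge is $cm+O(\hbar)$, with $c\ne0$ independent of the edge. By Lemma~\ref{deg}, $G_1=\alpha+\beta\phi_{(1)}$ for scalars $\alpha,\beta$. Now (\ref{edge}) gives
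\[
\beta\,(cm+O(\hbar))=-\eta\,(q^m-q^{-m}).
\]
Since $m>0$, we get $\beta=-2\eta\hbar/c+O(\hbar^2)$. This determines $\eta$.

\emph{Step 4: the sign in rows 7--8.}
Here $\sigma=1$, so $C$ acts on $M_\mu$ by a scalar. At $\hbar=0$ this scalar is the eigenvalue $\pi_\mu=\pm1$ of the flip. If $\sq$ is in row $i$, then $y_\sq$ reduces to $(-1)^{k-i}$, so $\eta=(-1)^{k-i}\pi_\la\pi_\mu$.

For $r=1$, the usual decompositions of the symmetric and exterior squares of the spin and vector modules show that a column of length $j$ has sign $(-1)^{(k-j)(k-j+1)/2}$. Classically, $\bigoplus_rV_{r\varpi}\otimes V_{r\varpi}$ is a domain under the Cartan product, and the flip is an automorphism of it. So the highest weight vector of $M_\mu$ is the product of those belonging to the $r$ columns of $\mu$, empty ones included, and the signs multiply. Adding $\sq$ changes a column of length $i-1$ into one of length $i$. Hence $\pi_\la\pi_\mu=(-1)^{k-i+1}$, and $\eta=-1$.
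\end{proof}

\begin{proof}[Proof of Proposition~\ref{filt}]
The filtration $\F$ is multiplicative, so by Lemma~\ref{deg} the coefficient of $z^j$ in $\log G(z)$ lies in $\F_j$. By Lemma~\ref{eig}, this coefficient is $(-\eta)^jw_j/j$ plus a constant. Hence $w_j\in\F_j$, and $\PP_m\subset\F_m$. The dimensions agree by Lemma~\ref{basis}.
\end{proof}

\section{A formula for the $6j$-symbols}

We first recall the facts about Koornwinder polynomials that we need. Let $\mathsf T_i$ be the shift $x_i\mapsto qx_i$. For parameters with $a_1=s$ and $a_1a_2a_3a_4=qs^2$, put
\begin{gather*}
A_i(x)=\frac{\prod_{m=1}^4(1-a_mx_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}\frac{t\,[tx_i,x_j]}{[x_i,x_j]},\\
D=\frac1{\{1\}st^{k-1}}\sum_{i=1}^k\Big(A_i(x)(\mathsf T_i-1)+A_i(x^{-1})(\mathsf T_i^{-1}-1)\Big).
\end{gather*}
The Koornwinder polynomial $\K_\nu$, normalized to be $1$ at $x(\emptyset)$, satisfies $D\K_\nu=w_1(\nu)\K_\nu$ \cite{K1}. Okounkov's binomial formula \cite[Theorem~7.1]{O} states that
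\begin{equation}\label{binom}
\K_\nu=\sum_{\la\subset\nu}\frac{R_\la(\nu)\,R_\la}{N_\la},\qquad
N_\la=\frac{h'_\la\,(t^k)_\la}{\omega(\la)\,h_\la}\prod_{m=2}^4(t^{k-1}a_1a_m)_\la .
\end{equation}
Here $N_\la$ is the product of $R_\la(\la)$ with the value at $x(\emptyset)$ of the monic Koornwinder polynomial of index $\la$. Both factors are recorded in \cite[Sections 4.3 and 5.3]{K2}.

We take
\[
(a_1,a_2,a_3,a_4)=(s,\ s,\ \zeta^{-1},\ q\zeta),\qquad \zeta=st^{k-1}q^r .
\]
This is a case of the multivariable $q$-Racah polynomials of van Diejen and Stokman \cite{DS}. We get
\begin{equation}\label{norm}
N_\la=\frac{h'_\la}{\omega(\la)\,h_\la}\,(q^{-r})_\la\,(uq^r)_\la\,(t^k)_\la\,(s^2t^{k-1})_\la .
\end{equation}
For $\la\in\Lambda$, each factor of the four products has the form $1\pm q^m$ with $m\ne0$, so $N_\la\ne0$. For $\nu\in\Lambda$ we may therefore specialize the sum (\ref{binom}) and the eigenvalue equation to our parameters. The resulting functions on $\Lambda$ satisfy
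\begin{equation}\label{ksym}
\K_\nu\in\PP_{|\nu|},\qquad \K_\emptyset=1,\qquad \K_\nu(\mu)=\K_\mu(\nu).
\end{equation}

Call an operator on $\A$ \emph{local} if it has the form
\[
f\longmapsto\Big(\mu\mapsto\sum_{\la\in\Lambda\text{ adjacent to }\mu}e(\mu,\la)\,\big(f(\la)-f(\mu)\big)\Big),
\qquad d_\mu\,e(\mu,\la)=d_\la\,e(\la,\mu).
\]
The last condition says that the operator is self-adjoint for the form $\tr(fg)$.

\begin{lem}\label{local}
The operator $D$ induces a local operator on $\A$.
\end{lem}

\begin{proof}
If $b=0$, cancel one factor $1-sx_i$ in $A_i$ against $1-qx_i^2$. Then $A_i$ is regular at all the points $x(\mu)^{\pm1}$. If no box can be added to row $i$ within $\Lambda$, then $x_{i-1}=tx_i$ or $x_i=\zeta$, and $A_i(x(\mu))=0$. If no box can be removed from row $i$, then $x_i=tx_{i+1}$ or $x_i=s$, and $A_i(x(\mu)^{-1})=0$. So $D$ acts on $\A$.

Let $\la\in\Lambda$ be obtained from $\mu$ by adding a box in row $i$, and put $x=x(\mu)$. Using $a_3a_4=q$, one finds $A_i(x)=\varrho\,A_i(x(\la)^{-1})$, where
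\begin{equation}\label{ratio}
\varrho=\frac{qx_i-q^{-1}x_i^{-1}}{x_i-x_i^{-1}}\cdot\frac{[sx_i,1]}{[qx_i/s,1]}\cdot
\prod_{j\ne i}\frac{[qx_i,x_j]\,[tx_i,x_j]}{[x_i,x_j]\,[qx_i/t,x_j]} .
\end{equation}
We must show that $\varrho=d_\la/d_\mu$.

Let $I_m=\{\frac{1-m}2,\frac{3-m}2,\dots,\frac{m-1}2\}$, a set of $m$ elements. In rows 1--6, as $\alpha$ runs over the positive roots not orthogonal to all the $\gamma_j$, the numbers $(\hat\mu+\rho,\alpha)$ are:
\begin{itemize}
\item for each $j$, the number $2\ell_j$, and twice each number $\ell_j+c$ with $c\in I_b$;
\item for each $L=\ell_j\pm\ell_{j'}$ with $j<j'$, the number $L$, and the numbers $L+c$ with $c\in I_{2\tau-1}$.
\end{itemize}
In the classical types this is read off from the coordinates. For $E_6$ and $E_7$, the roots orthogonal to the $\gamma_j$ form a standard subsystem of type $A_3$ and $D_4$ respectively. Its Weyl vector is the component of $\rho$ orthogonal to the $\gamma_j$. The roots projecting to $(\gamma_j\pm\gamma_{j'})/2$ are the weights of a simple module of dimension $6$, respectively $8$, for this subsystem. In $E_6$, those projecting to $\gamma_j/2$ are the weights of two simple modules of dimension $4$. This gives the same list.

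Now use Weyl's formula, together with
\[
\prod_{c\in I_m}\frac{\{L+1+c\}}{\{L+c\}}=\frac{\{L+\frac{1+m}2\}}{\{L+\frac{1-m}2\}},\qquad
\{\ell+\ell'\}\{\ell-\ell'\}=[q^\ell,q^{\ell'}].
\]
The first item gives the first two factors of (\ref{ratio}), and the second gives the product.

In rows 7--8 we have $b=0$, and the second item becomes: the number $2L$, and the numbers $L+c$ with $0\ne c\in I_{2\tau-1}$. Its contribution for $j\ne i$ is
\[
\frac{[q^{\ell_i+1},-q^{\ell_j}]\;[q^{\ell_i+\tau},q^{\ell_j}]}{[q^{\ell_i},-q^{\ell_j}]\;[q^{\ell_i+1-\tau},q^{\ell_j}]}.
\]
Since $x_j=(-1)^{k-j}q^{\ell_j}$ and $t=-q^\tau$, this agrees with (\ref{ratio}) when $i-j$ is odd. Even values of $i-j$ occur only in row~7. There $\tau=1$, so the expression is unchanged by $q^{\ell_j}\mapsto-q^{\ell_j}$, and it agrees with (\ref{ratio}) again.
\end{proof}

The $\K_\nu$ are nonzero by (\ref{ksym}), and their eigenvalues are distinct. So they form an orthogonal basis of $\A$ for $\tr(fg)$, and those with $|\nu|\le m$ form a basis of $\PP_m$.

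The $\phi_\nu$ are also eigenfunctions of a local operator. Indeed, $w_1\in\F_1$, so by (\ref{adj}) we can write $w_1\phi_\mu=\sum_\la e'(\mu,\la)\phi_\la$ with $\la$ equal or adjacent to $\mu$. Define $(D'f)(\mu)=\sum_\la e'(\mu,\la)f(\la)$. Evaluating at $\nu$ and using the symmetry in (\ref{sym}), we get
\[
D'\phi_\nu=w_1(\nu)\,\phi_\nu .
\]
Thus $D'$ kills constants, and it is self-adjoint because the $\phi_\nu$ are orthogonal. Hence it is local. We do not know its coefficients in advance, but Proposition~\ref{filt} leaves only one possibility.

\begin{thm}\label{racah}
For all $\mu,\nu\in\Lambda$,
\[
\phi_\nu(\mu)=\K_\nu(\mu)=\sum_{\la\subset\mu\cap\nu}\frac{R_\la(\mu)\,R_\la(\nu)}{N_\la},
\]
where $N_\la$ is given by (\ref{norm}).
\end{thm}

\begin{proof}
We use induction on $m=|\nu|$. The case $m=0$ is clear. Assume that $\phi_\mu=\K_\mu$ whenever $|\mu|<m$.

Suppose first that $m\le3$. By Proposition~\ref{filt}, $\phi_\nu$ lies in $\PP_m$, and it is orthogonal to the $\K_\mu$ with $|\mu|<m$. So we can write $\phi_\nu-\K_\nu=\sum_{|\kappa|=m}g_\kappa\K_\kappa$. For $|\mu|<m$ we have
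\[
\phi_\nu(\mu)=\phi_\mu(\nu)=\K_\mu(\nu)=\K_\nu(\mu),
\]
and hence $\sum_\kappa g_\kappa\K_\mu(\kappa)=0$. It follows that $\sum_\kappa g_\kappa f(\kappa)=0$ for every $f\in\PP_{m-1}$, in particular for $f=1,w_1,\dots,w_1^{m-1}$. There are at most $m$ partitions $\kappa$ of $m$, and $w_1$ separates them. By Vandermonde's determinant, all the $g_\kappa$ vanish.

Now let $m\ge4$. The operator $D'-D$ is local, say with coefficients $e(\mu,\la)$. It preserves $\PP_m=\F_m$, and it kills $\PP_{m-1}$ by the induction hypothesis. We claim that $e(\mu,\la)=0$ whenever $|\mu|\le m$, and prove this by induction on $|\mu|$.

If $\la\subset\mu$, then $e(\mu,\la)$ is a multiple of $e(\la,\mu)=0$. Let $\sq_1,\dots,\sq_l$ be the boxes that can be added to $\mu$ within $\Lambda$. Then $l(l-1)/2\le|\mu|\le m$, which forces $l\le m-1$ because $m\ge4$. So $D'-D$ kills $w_1,\dots,w_l$. With $y_i=y_{\sq_i}$, this says that
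\[
\sum_{i=1}^l e(\mu,\mu+\sq_i)\,(y_i^j-y_i^{-j})=0\qquad(1\le j\le l).
\]
The determinant of this system is $\pm\prod_i(y_i-y_i^{-1})\prod_{i<i'}[y_i,y_{i'}]$. It is nonzero, since up to sign the $y_i$ are distinct positive powers of $q$. This proves the claim.

For $f\in\PP_m$, the function $(D'-D)f$ now lies in $\PP_m$ and vanishes at all $\mu$ with $|\mu|\le m$. It is zero by Lemma~\ref{basis}. Thus $D\phi_\nu=w_1(\nu)\phi_\nu$, so $\phi_\nu$ is a multiple of $\K_\nu$. Both take the value $1$ at $\emptyset$.
\end{proof}

\begin{rem}
For $\fsl_2$ this is the identification of quantum $6j$-symbols with $q$-Racah polynomials, due to Kirillov and Reshetikhin \cite{KR}. For one-row colors of $\fsl_n$, see \cite{MMS}.
\end{rem}

\section{The quantum invariants of double twist knots}

The tangle representing $\omega^p$ is the boundary of a band with $p$ full twists. For integers $p_1,\dots,p_l$, let $K_{p_1,\dots,p_l}$ be the link whose diagram is
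\[
\tr\Big(\omega^{p_1}\,S\big(\omega^{p_2}\,S(\cdots S(\omega^{p_l})\cdots)\big)\Big).
\]
This is the standard diagram of the two-bridge link with even continued fraction $2p_1-1/(2p_2-1/\cdots)$. It is a knot when $l$ is even, and every two-bridge knot arises in this way. The knot has zero framing, because a twisted band with oppositely oriented edges has writhe zero. We write $J'_K(V)$ for the Reshetikhin--Turaev invariant of a zero-framed knot $K$ colored by $V$, divided by $d_V$.

The double twist knots are the $K_{p,p'}$. The twist knot $K_p$ of \cite{M} is our $K_{p,1}$. In particular, $K_{1,1}$ is the left-handed trefoil and $K_{-1,1}$ is the figure eight knot. We have
\[
J'_{K_{p,p'}}(V)=\langle\omega^p,\omega^{p'}\rangle,\qquad\text{where}\quad\langle f,g\rangle=d_V^{-1}\tr(f\cdot Sg).
\]
By the definition of $\phi_\nu$, one has $\langle f,\phi_\nu\rangle=f(\nu)$. Taking $f=R_\kappa$ and applying Theorem~\ref{racah}, we get
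\[
R_\kappa(\nu)=\sum_{\la\in\Lambda}\frac{\langle R_\kappa,R_\la\rangle}{N_\la}\,R_\la(\nu)\qquad(\kappa,\nu\in\Lambda).
\]
Since the $R_\la$ are linearly independent, this is the orthogonality property announced in the introduction:
\[
\langle R_\kappa,R_\la\rangle=\delta_{\kappa,\la}\,N_\la .
\]
It gives $\langle R'_\la,R'_\la\rangle=(qu)^{|\la|}q^{2\n(\la')}N_\la/(h'_\la)^2$. We now insert (\ref{norm}) and $\omega(\la)=u^{|\la|}q^{2\n(\la')}t^{-2\n(\la)}$, and expand both twists by Theorem~\ref{omega}. This proves our main result.

\begin{thm}\label{main}
Let $\varpi$ be a minuscule or cominuscule weight of a simple Lie algebra, with parameters $k,t,s,u$ as in Section~1. For all $r\ge1$ and all $p,p'\in\mathbb Z$,
\begin{equation}\label{final}
J'_{K_{p,p'}}(V_{r\varpi})=\sum_{\la\subset(r^k)}q^{|\la|}t^{2\n(\la)}\,
\frac{(q^{-r})_\la\,(uq^{r})_\la\,(t^k)_\la\,(s^2t^{k-1})_\la}{h_\la\,h'_\la}\;c_{\la,p}\,c_{\la,p'},
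\end{equation}
where the $c_{\la,p}$ are the Laurent polynomials (\ref{chain}), which do not depend on $r$.
\end{thm}

For the trefoil, $c_{\la,1}^2=1$. For the figure eight knot, $c_{\la,-1}c_{\la,1}=\prod_{\sq\in\la}(-u\chi_\sq)^{-1}$. For $\fsl_2$ we have $(t)_\la=h_\la$ and $(s^2)_\la=h'_\la$, so (\ref{final}) with $p'=1$ is (\ref{old}). In general we do not claim that the fraction in (\ref{final}) is a Laurent polynomial term by term.

\medskip
\noindent\textbf{Example.} For the $56$-dimensional module of $E_7$, the sum runs over four columns, and the invariant of the left-handed trefoil is
\begin{align*}
1&-(1+q^4+q^8)(1-q^{19})(1-q^9)\\
&+q^4(1+q^4+q^8)(1-q^{19})(1-q^{15})(1-q^9)(1-q^5)\\
&-q^{12}(1-q^{19})(1-q^{15})(1-q^{11})(1-q^9)(1-q^5)(1-q).
\end{align*}
This expands as $q^{27}+\dots-q^{72}$. The same extreme terms are found directly from the eigenvalues of the braiding on $V\otimes V$.

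\medskip
The normalized Kauffman invariant colored by one row of length $r$ is a rational function of $q^{1/2}$ and a second variable $a$. For all large $n$, it specializes at $a=q^{(n-1)/2}$ to the $\fso_n$ invariant $J'_K(V_{r\varpi_1})$ (see \cite{W}). These specializations determine it, so row~2 of the table gives the following.

\begin{cor}\label{kauf}
With $t=aq^{-3/2}$ and $u=q^2t^2$, the normalized Kauffman invariant of $K_{p,p'}$ colored by one row of length $r$ is
\[
\sum_{r\ge\la_1\ge\la_2\ge0}q^{|\la|}t^{2\la_2}\,
\frac{(q^{-r})_\la\,(q^{r+2}t^2)_\la\,(t^2)_\la\,(qt)_\la}{h_\la\,h'_\la}\;c_{\la,p}\,c_{\la,p'} .
\]
\end{cor}

\begin{rem}
The sum (\ref{final}) has the same shape as the conjectural Poincar\'e polynomials of rectangularly colored HOMFLY-PT homology in \cite{KM,KNTZ}. There $t$ records a homological grading, while here it records the Lie type. A conjectural rule in \cite{WYZN} derives one-row Kauffman invariants of thin knots from two-row HOMFLY-PT homology, and so anticipates the form of Corollary~\ref{kauf}. We prove nothing about the homology theories themselves.
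\end{rem}

Finally, $(Sf)(\mu)=d_V^{-1}\sum_\nu d_\nu\,\phi_\nu(\mu)f(\nu)$, so Theorem~\ref{racah} evaluates every two-bridge knot in these colors.

\begin{cor}
For $l$ even and $V=V_{r\varpi}$,
\[
J'_{K_{p_1,\dots,p_l}}(V)=d_V^{-l}\sum_{\mu^1,\dots,\mu^l\subset(r^k)}\ \prod_{i=1}^l d_{\mu^i}\,\omega(\mu^i)^{p_i}\ \prod_{i=1}^{l-1}\K_{\mu^i}(\mu^{i+1}),
\]
where $\K_\nu(\mu)$ is the explicit sum of Theorem~\ref{racah}.
\end{cor}

\end{document}
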